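# A short proof of the Brownian excursion limits for 321- and 231-avoiding permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffman, Rizzolo and Slivken proved that the displacements of uniform 321-avoiding and 231-avoiding permutations converge to Brownian excursion, jointly with the Dyck paths that encode them. We give a short proof of both theorems. An exact identity for the Billey–Jockusch–Stanley bijection replaces their case analysis for 321. A count of nested excursions replaces their generating-function argument for 231. The comparison between permutation and path is deterministic, with an error controlled by one parameter, which a single union bound shows to be small.

## 1. Statements

### Definitions

Let $\gamma$ be a Dyck path with steps $x_1,\dots,x_{2n}\in\{\pm1\}$. Thus $\gamma(t)=x_1+\dots+x_t\ge0$ and $\gamma(2n)=0$. Extend $\gamma$ linearly between integers and put
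$$G_\gamma(t)=\gamma(2nt)/\sqrt{2n},\qquad 0\le t\le1 .$$
Write $[n]=\{1,\dots,n\}$. Let $u_k$ be the time of the $k$-th up-step and $d_j$ the time of the $j$-th down-step, where step $x_t$ occurs at time $t$. The path encodes two permutations.

* A *valley* is a down-step immediately followed by an up-step. If the $j$-th down-step and the $k$-th up-step form a valley, put $\tau_\gamma(j)=k$. Let $J$ be the set of these $j$, and let $\tau_\gamma$ map $[n]\setminus J$ increasingly onto $[n]\setminus\tau_\gamma(J)$. This is the Billey–Jockusch–Stanley bijection onto the 321-avoiding permutations [1]; see also [3].

* Let $\ell_k$ be the length of the excursion that starts with the $k$-th up-step, that is, the least $\ell\ge1$ with $\gamma(u_k-1+\ell)=\gamma(u_k-1)$. Put
$$\sigma_\gamma(k)=k+\ell_k/2-\gamma(u_k).$$
This is the bijection onto the 231-avoiding permutations used in [5].

The appendix recalls why both maps are bijections.

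For a permutation $\pi$ of $[n]$ and $A\subseteq[n]$, let $F^A_\pi$ be the linear interpolation of the points
$$\left(\frac an,\ \frac{\pi(a)-a}{\sqrt{2n}}\right),\qquad a\in A,$$
together with $(0,0)$ and, if $n\notin A$, the point $(1,0)$. The endpoint convention does not matter; see Remark 1. We use the sets
$$E^+=\{j:\tau_\gamma(j)\ge j\},\qquad E^-=\{j:\tau_\gamma(j)\le j\},\qquad S_m=\{k:\ell_k\le m\}.$$

**Theorem 1** (Hoffman–Rizzolo–Slivken [5, Theorems 1.2 and 1.3]). *Let $\Gamma$ be a uniform Dyck path of length $2n$, and let $\mathbf e$ be the standard Brownian excursion. As $n\to\infty$:*

**(a)** *$\big(G_\Gamma,F^{E^+}_{\tau_\Gamma},F^{E^-}_{\tau_\Gamma}\big)\to(\mathbf e,\mathbf e,-\mathbf e)$ in distribution in $C([0,1],\mathbb R^3)$.*

**(b)** *There are sets $S=S(\Gamma)\subseteq[n]$ such that $\mathbb P(|S|>n-n^{3/4+\varepsilon})\to1$ for every $\varepsilon>0$, and $\big(G_\Gamma,F^{S}_{\sigma_\Gamma}\big)\to(\mathbf e,-\mathbf e)$ in distribution in $C([0,1],\mathbb R^2)$.*

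The denominator $\sqrt{2nt}$ in the arXiv statement of [5, Theorem 1.2] is a misprint for $\sqrt{2n}$.

### Previous work

Miner and Pak [12] and Madras and Pehlivan [10] studied the distribution of individual entries of these permutations. The functional limits are due to [5].

The proof of (a) in [5] imposes four moderate-deviation conditions on the path and its runs, the "Petrov conditions", which are verified in an appendix. It then locates the points below the diagonal by two-sided estimates, split into cases according to height and position. The proof of (b) compares the height and contour processes of the associated tree. It also computes the expected number of large subtrees by generating functions and asymptotic summation.

Later applications, such as [7] and [2], rely on the Petrov estimates of [5]. Hoffman, Rizzolo and Slivken [6] obtained the limit of the two curves in (a) again, as a case of their theorem on longer decreasing patterns. That proof uses both Petrov conditions and random walks in cones. I know of no proof of Theorem 1 simpler than the original.

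### What is new

Set $x_0=1$ and define a second walk,
$$w(t)=\sum_{s=1}^t x_{s-1}x_s,\qquad 0\le t\le 2n .$$
Let $K=K(\gamma)$ be the least number such that
$$|\gamma(t)-\gamma(s)|\le K\sqrt{t-s}\quad\text{and}\quad |w(t)-w(s)|\le K\sqrt{t-s}\tag{1}$$
for all integers $0\le s<t\le2n$. We deduce Theorem 1 from the following inequalities, which involve no probability.

**Theorem 2.** *Let $\gamma$ be any Dyck path of length $2n$, let $\Delta=K^{3/2}(2n)^{1/4}$, and let $m\ge2$ be an integer. Then*
$$\big\|F^{E^\pm}_{\tau_\gamma}\mp G_\gamma\big\|_\infty\le\frac{24\Delta}{\sqrt{2n}},\qquad
\big\|F^{S_m}_{\sigma_\gamma}+G_\gamma\big\|_\infty\le\frac{21\Delta+m/2}{\sqrt{2n}},\qquad
n-|S_m|\le\frac{2Kn}{\sqrt m}.$$

The main new ingredient is identity (5) below. The idea is that, for a point $(j,k)$ of $\tau_\gamma$ below the diagonal, $j-k$ is exactly the number of valleys between times $u_k$ and $d_j$. Valleys have density about $1/4$, so $d_j-u_k\approx4(j-k)$. Counting steps gives $d_j-u_k=2(j-k)+\gamma(d_j)+\gamma(u_k)$. Hence $j-k$ is approximately the height of the path.

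We use two classical probabilistic results.

* **Hoeffding's inequality** [4]. A sum of $r$ independent uniform signs exceeds $\lambda\sqrt r$ in absolute value with probability at most $2e^{-\lambda^2/2}$, for every $\lambda>0$.
* **Kaigh's theorem** [8], for simple random walk. We have $G_\Gamma\to\mathbf e$ in distribution in $C[0,1]$.

Kaigh's theorem concerns only the path, and [5] cites it for the same purpose. No result of [5] is used.

## 2. Proof of Theorem 2

Write $\tau=\tau_\gamma$, $\sigma=\sigma_\gamma$ and $M=K\sqrt{2n}$, so that $\Delta=K\sqrt M$. By (1), all values of $\gamma$ and all increments of $w$ are at most $M$ in absolute value. Both walks have steps $\pm1$, so $1\le K\le\sqrt{2n}$, and therefore $1\le K^2\le\Delta$.

Counting up-steps and down-steps gives
$$u_k=2k-\gamma(u_k),\qquad d_j=2j+\gamma(d_j).\tag{2}$$
So these times are within $M$ of $2k$ and $2j$ respectively, and (1) gives
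$$|\gamma(u_k)-\gamma(2k)|\le\Delta,\qquad|\gamma(d_j)-\gamma(2j)|\le\Delta.\tag{3}$$

### Step 1. Exact formulas for $\tau$

Fix $j\in[n]$ and write $k=\tau(j)$, $d=d_j$ and $u=u_k$.

If $j\in J$, then $u=d+1$ and $\gamma(u)=\gamma(d)+1$. By (2),
$$k-j=\gamma(d)+1>0.\tag{4}$$

Now let $j\notin J$. By (4), $\tau$ increases every element of $J$, so $|\tau(J)\cap[j]|\le|J\cap[j]|$. Since $\tau$ matches the complements of $J$ and $\tau(J)$ in increasing order, it follows that $k\le j$. In particular,
$$J\subseteq E^+,\qquad [n]\setminus J\subseteq E^- .$$

Let $N(t)$ be the number of valleys contained in the first $t$ steps. The rank of $j$ in $[n]\setminus J$ is $j-N(d)$, and the rank of $k$ in $[n]\setminus\tau(J)$ is $k-N(u)$. These ranks are equal, so $j-k=N(d)-N(u)$. Also,
$$4N(t)=\sum_{s=1}^t(1-x_{s-1})(1+x_s)=t+x_t-1-w(t).$$
Since $x_d=-1$ and $x_u=1$, we get
$$4(j-k)=d-u-2-\big(w(d)-w(u)\big).$$
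By (2), $d-u=2(j-k)+\gamma(d)+\gamma(u)$. Substituting gives
$$\boxed{\,2(j-k)=\gamma(d)+\gamma(u)-2-\big(w(d)-w(u)\big).\,}\tag{5}$$

### Step 2. Pointwise bounds

If $j\in J$, then (3) and (4) give $|k-j-\gamma(2j)|\le\Delta+1\le2\Delta$.

If $j\notin J$, then $0\le2(j-k)\le3M$ by (5). So (2) gives $0\le d-2j\le M$ and $0\le2j-u\le4M$. Subtract $2\gamma(2j)$ from both sides of (5) and apply (1):
$$2\,|j-k-\gamma(2j)|\le K\sqrt M+K\sqrt{4M}+2+K\sqrt{5M}\le8\Delta .$$
The two cases together show that
$$\big|\,|\tau(j)-j|-\gamma(2j)\,\big|\le4\Delta\qquad\text{for all }j\in[n].\tag{6}$$

For $\sigma$, its definition and (3) give directly
$$|k-\sigma(k)-\gamma(2k)|\le\Delta+m/2\qquad\text{for all }k\in S_m.\tag{7}$$

### Step 3. Interpolation

Let $I\subseteq[2n-1]$ be an interval of $r>9K^2$ integers, and let $\alpha,\beta\in\{\pm1\}$. Expanding the product and applying (1) to the three nonconstant sums gives
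$$\sum_{s\in I}(1+\alpha x_s)(1+\beta x_{s+1})\ge r-3K\sqrt r>0 .$$
Hence $(x_s,x_{s+1})=(\alpha,\beta)$ for some $s\in I$.

Suppose $\{p,\dots,q\}\subseteq[n-1]$ has more than $9K^2$ elements. Taking $I=\{d_p,\dots,d_q\}$ and the patterns down-up and down-down shows that $\{p,\dots,q\}$ meets both $J$ and its complement. Taking $I=\{u_p,\dots,u_q\}$ and the pattern up-down shows that it meets $S_2\subseteq S_m$. So for each of $A=E^+,E^-,S_m$, consecutive points of $A\cup\{0,n\}$ are at most $9K^2+1\le10\Delta$ apart.

Let $F$ be $F^{E^+}_\tau$, $-F^{E^-}_\tau$ or $-F^{S_m}_\sigma$ accordingly, and put $f(y)=\sqrt{2n}\,F(y/n)$ for $y\in[0,n]$. By (6) and (7),
$$|f(a)-\gamma(2a)|\le\eta\qquad\text{for all }a\in A\cup\{0,n\},$$
where $\eta=4\Delta$ in the first two cases and $\eta=\Delta+m/2$ in the third. At an added endpoint both terms vanish.

Each $f(y)$ is a convex combination of values $f(a)$ at such points with $|a-y|\le10\Delta$. Since $\gamma$ is 1-Lipschitz,
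$$|f(y)-\gamma(2y)|\le\eta+20\Delta .$$
This proves the first two inequalities of Theorem 2.

### Step 4. Few excursions are long

Cut the $2n$ steps into consecutive blocks of $m$ steps, the last block possibly shorter. An excursion of length greater than $m$ ends after the block in which it starts. So if such excursions start with the up-steps at times $t_1<\dots<t_r$ in one block, they are nested, and $\gamma(t_1)<\dots<\gamma(t_r)$. Hence
$$r\le\gamma(t_r)-\gamma(t_1-1)\le K\sqrt m .$$
No such excursion starts in the last block, and there are at most $2n/m$ other blocks. Therefore $n-|S_m|\le2Kn/\sqrt m$. ∎

## 3. Proof of Theorem 1

First let $x_1,\dots,x_{2n}$ be independent uniform signs, and define $K$ by (1) as before. The map $(x_s)\mapsto(x_{s-1}x_s)$ is a bijection of $\{\pm1\}^{2n}$, so both $\gamma$ and $w$ are simple random walks. Hoeffding's inequality, summed over the two walks and the $n(2n+1)$ pairs $s<t$, gives
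$$\mathbb P(K>\lambda)\le4n(2n+1)e^{-\lambda^2/2}.$$
The signs form a Dyck path with probability
$$\frac{4^{-n}}{n+1}\binom{2n}{n}\ge\frac1{(n+1)(2n+1)},$$
and conditionally on this event the path is uniform. Consequently
$$\mathbb P\big(K(\Gamma)>\lambda\big)\le(2n+1)^4e^{-\lambda^2/2}.\tag{8}$$
This conditioning device is standard; it is used in [11] and [5].

By (8), $K(\Gamma)\le3\sqrt{\log n}$ with probability tending to 1. Take $m=\lceil\sqrt n/\log n\rceil$ and $S=S_m$. On that event $\Delta=O(n^{1/4}\log^{3/4}n)$, and Theorem 2 gives
$$\big\|F^{E^\pm}_{\tau_\Gamma}\mp G_\Gamma\big\|_\infty=O\!\left(\frac{\log^{3/4}n}{n^{1/4}}\right),\qquad
\big\|F^{S}_{\sigma_\Gamma}+G_\Gamma\big\|_\infty=O\!\left(\frac1{\log n}\right),\qquad
n-|S|\le6n^{3/4}\log n .$$
The last bound gives the required size of $S$. The first two show that the vectors in (a) and (b) differ from $(G_\Gamma,G_\Gamma,-G_\Gamma)$ and $(G_\Gamma,-G_\Gamma)$ by terms whose supremum norm tends to 0 in probability. Kaigh's theorem and Slutsky's lemma now give both limits. ∎

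## 4. Remarks

1. **Endpoints.** One may instead hold $F^A_\pi$ constant beyond the first or last point of $A$. Step 3 applies unchanged whenever $A$ is nonempty, and it shows that $A$ is nonempty once $n-1>9K^2$.

2. **Error terms.** With probability tending to 1, the error in (6) is $O(n^{1/4}\log^{3/4}n)$, compared with $10n^{0.4}$ in [5, Lemma 2.7]. Taking $\lambda=n^{0.1}$ in (8) gives error at most $5n^{0.4}$ outside an event of probability at most $(2n+1)^4e^{-n^{0.2}/2}$. So the stretched-exponential form of that estimate, used in [7], also follows.

3. **Other cutoffs.** The convergence in (b) holds with $S=S_m$ for any $2\le m=o(\sqrt n)$. This includes [5, Theorem 4.4]. The exact asymptotics for expected subtree counts in [5, Theorem 4.3] are not needed, and we do not reprove them.

## Appendix. The two maps are bijections

These known facts serve only to identify $\tau_\Gamma$ and $\sigma_\Gamma$ as uniform pattern-avoiding permutations. Write $U$ and $D$ for up-steps and down-steps.

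**The map $\tau$.** The permutation $\tau_\gamma$ is increasing on $J$ and on its complement, so it avoids 321. By Step 1, the pairs $(j,\tau_\gamma(j))$ with $\tau_\gamma(j)>j$ are exactly those coming from valleys. If these pairs are $(j_1,k_1),\dots,(j_r,k_r)$ in increasing order, then
$$\gamma=U^{k_1-1}D^{j_1}\,U^{k_2-k_1}D^{j_2-j_1}\cdots U^{n+1-k_r}D^{n-j_r},$$
with $\gamma=U^nD^n$ when $r=0$. So the map is injective. It is onto because the 321-avoiding permutations of $[n]$, like the Dyck paths, number $\frac1{n+1}\binom{2n}n$ [9].

**The map $\sigma$.** Decompose $\gamma$ at its first return to zero as $U\gamma'D\gamma''$, where $\gamma'$ has length $2p$. The definition gives, in one-line notation,
$$\sigma_\gamma=\big(p+1,\ \ \sigma_{\gamma'},\ \ \sigma_{\gamma''}+p+1\big).$$
A permutation avoids 231 if and only if all entries smaller than its first entry precede all entries larger than it, and each of these two groups avoids 231. Bijectivity follows by induction on $n$.
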